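\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[$n$-Transitivity on real rational surfaces]{A short proof of
$n$-transitivity for real rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huisman and Mangolte proved that the automorphism group of a compact
nonsingular rational real algebraic surface is $n$-transitive for
every~$n$. We give a shorter proof. One explicit formula treats the
sphere and the torus together. The other surfaces follow by induction,
because a surface with two disjoint exceptional curves can be blown down
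in two ways.

The same induction shows that these surfaces are classified by their
topology.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{surface} is a nonsingular compact connected real
algebraic set of dimension~$2$, and all points are real. A map between
surfaces is \emph{algebraic}, or regular~\cite{BCR}, if its coordinates
are quotients of polynomials whose denominators have no zero on the
source. An \emph{isomorphism} is an algebraic bijection with algebraic
inverse, and $\Aut(X)$ is the group of isomorphisms of~$X$ with itself.
This group is \emph{$n$-transitive} if it acts transitively on the
ordered $n$-tuples of distinct points of~$X$.

A surface is \emph{rational} if it has a nonempty Zariski open subset
isomorphic to a Zariski open subset of~$\R^2$. The basic examples are the
sphere~$S^2$ and the torus~$S^1\times S^1$. Further examples are the
\emph{$m$-fold blow-ups of~$S^2$}, by which we mean the surfaces
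isomorphic to the result of $m\geq0$ successive point blow-ups of~$S^2$.
A center is allowed to lie on an earlier exceptional curve. For instance,
stereographic projection identifies the blow-up of~$S^2$ at any point
with~$\P^2(\R)$, and its exceptional curve with a line.

The classification of minimal real rational surfaces, which goes back to
Comessatti~\cite{Co12}, shows that there are no other examples.

\begin{theo}[{\cite[Theorem~3.1]{BH07}, \cite[\S2.2]{Ma15}}]\label{th:list}
Every rational surface is isomorphic to $S^1\times S^1$ or is an $m$-fold
blow-up of~$S^2$ for some $m\geq0$.
\end{theo}

The references state this for real loci of nonsingular projective
surfaces. A rational surface in our sense is such a locus: resolve the
singularities of its projective closure, which by compactness yields no
new real points. Theorem~\ref{th:list} is a consequence of the Minimal
Model Program, and its proof involves no multiple transitivity. It is the
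starting point of the original proof of the following theorem, and it is
the only nonelementary result that we quote.

\begin{theo}[{Huisman--Mangolte \cite[Theorem~1.4]{HM09}}]\label{th:main}
For every rational surface~$X$ and every natural integer~$n$, the group
$\Aut(X)$ is $n$-transitive.
\end{theo}

Biswas and Huisman conjectured this statement and proved it for the
torus~\cite[Theorem~1.3]{BH07}. The proof in~\cite{HM09} quotes that case
and has two more steps. On the sphere, it contracts all the points into a
small disk, chooses two families of parallels in general position, and
interpolates rotations along each family. On a blow-up of the sphere, it
arranges the centers and the marked points in a forest of infinitely near
points, and flattens the forest by induction on the heights of its trees.
The survey~\cite{Ma15} follows the same route, and the density theorem of
Koll\'ar and Mangolte~\cite{KM09} relies on both steps.

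The object of this note is a proof that needs neither these two steps nor
a separate theorem for the torus. We regard the sphere and the torus as
quadrics in~$\P^3(\R)$ and move one point at a time. To send $P$ to~$Q$
while fixing a finite set, we give a half-turn to a conic through $P$
and~$Q$ that misses the set (Section~\ref{se:quadric}). For blow-ups, we
use the theorem itself as induction hypothesis. It lets us make the last
two exceptional curves disjoint, and the automorphisms obtained by
contracting one of them then move any finite set off the other
(Section~\ref{se:blowup}).

Several ingredients come from earlier work. The map in
Lemma~\ref{le:turn} is, on the sphere, a twisting map in the sense
of~\cite[Lemma~2.1]{HM09}. Fiberwise maps of the torus are used
in~\cite{BH07}, and fiberwise orthogonal birational maps of arbitrary
quadrics in~\cite[Lemma~1.2]{To07}. Lifting automorphisms that fix a
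center, and moving a line of~$\P^2(\R)$ off a finite set, are both taken
from~\cite{HM09}. Blanc and Mangolte separate infinitely near points on
certain nonrational surfaces by a related induction on the number of
blow-ups~\cite[Proposition~35]{BM11}. Finally, our use of two exceptional
curves is a variant of the familiar argument with overlapping Jordan sets
of a permutation group~\cite[Chapter~10]{BMMN}.

As in~\cite{HM09}, Theorem~\ref{th:main} has the following application,
which we derive in Section~\ref{se:class}.

\begin{theo}[{Biswas--Huisman \cite[Theorem~1.2]{BH07}}]\label{th:class}
Homeomorphic rational surfaces are isomorphic.
\end{theo}

\section{$n$-Transitivity on the sphere and the torus}\label{se:quadric}

Fix $\eps=\pm1$, and let $\Sigma\subset\P^3(\R)$ be the zero set of the
quadratic form
$$
q=x^2+y^2+\eps z^2-w^2 .
$$
If $\eps=1$, then $\Sigma\cong S^2$. If $\eps=-1$, then $\Sigma$ is the
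Segre quadric $(w-x)(w+x)=(y-z)(y+z)$, so that
$\Sigma\cong\P^1(\R)\times\P^1(\R)\cong S^1\times S^1$.

\begin{lem}\label{le:turn}
Let $F\subset\Sigma$ be a finite set disjoint from the plane $z=0$. Some
automorphism of~$\Sigma$ fixes every point of~$F$ and sends $(1:0:0:1)$
to $(-1:0:0:1)$.
\end{lem}

\begin{proof}
Take real numbers $c_1,\dots,c_k$, with $k\geq1$, that include all the
values of $w/z$ on~$F$, and put
$$
h=z^k+i\,(w-c_1z)\cdots(w-c_kz).
$$
For real $z$ and $w$, this form vanishes only if $z=w=0$, which does not
happen on~$\Sigma$. Identify $\R^4$ with $\C\times\R^2$ by
$\zeta=x+iy$, and define
$$
\phi(\zeta:z:w)=\bigl(h^2\zeta:|h|^2z:|h|^2w\bigr)
=\bigl((h/\bar h)\,\zeta:z:w\bigr).
$$
The middle expression consists of four real forms of degree $2k+1$ with
no common zero on~$\Sigma$, so $\phi$ is algebraic on~$\Sigma$. The last
expression leaves $|\zeta|$, $z$ and $w$ unchanged. Hence $\phi$
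maps~$\Sigma$ to itself, and replacing $h$ by~$\bar h$ gives its inverse.
On~$F$ the value of~$h$ is real, so $h/\bar h=1$. At $(1:0:0:1)$ it is
purely imaginary, so $h/\bar h=-1$.
\end{proof}

\begin{theo}\label{th:quadric}
The group $\Aut(\Sigma)$ is $n$-transitive for every~$n$.
\end{theo}

\begin{proof}
The points of an $n$-tuple can be put in place one after the other. So it
is enough, given a finite set $F\subset\Sigma$ and points
$P,Q\in\Sigma\setminus F$, to send $P$ to~$Q$ while fixing every point
of~$F$.

Let $b$ be the symmetric bilinear form with $b(u,u)=q(u)$. The points
of~$\Sigma$ orthogonal to a given point of~$\Sigma$ form a single point
or a pair of lines. Thus some point of $\Sigma\setminus F$ is orthogonal
to neither $P$ nor~$Q$. Going through that point, we reduce to the case
where $P$ and $Q$ are not orthogonal. Write $P=[u]$ and $Q=[v]$ with
$b(u,v)=-2$. Then
$$
e_1=\tfrac12(u-v)\quad\text{and}\quad e_4=\tfrac12(u+v)
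$$
are orthogonal, with $q(e_1)=1$ and $q(e_4)=-1$. By Sylvester's law of
inertia, $q$ has the diagonal form $(1,\eps)$ on their orthogonal
complement~$H$.

The vectors $e\in H$ with $q(e)=1$ give infinitely many projective planes
$\langle u,v,e\rangle$. Any two of these meet only along the line~$PQ$.
That line misses~$F$, since $q(su+tv)=-4st$ shows that it meets~$\Sigma$
only in $P$ and~$Q$. We can therefore choose $e_2\in H$ with $q(e_2)=1$
such that the plane $\langle u,v,e_2\rangle$ misses~$F$. Let $e_3\in H$
be orthogonal to~$e_2$, with $q(e_3)=\eps$.

In the basis $e_1,e_2,e_3,e_4$, the form~$q$ has its original expression,
$P=(1:0:0:1)$, $Q=(-1:0:0:1)$, and the chosen plane is $z=0$. Now apply
Lemma~\ref{le:turn}.
\end{proof}

\section{$n$-Transitivity on blow-ups of the sphere}\label{se:blowup}

Write $B_R(Y)$ for the blow-up of a surface~$Y$ at a point~$R$, and
identify the complement of its exceptional curve with $Y\setminus\{R\}$.
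We use two standard properties of blow-ups. An isomorphism
$\psi\colon Y\to Y'$ lifts to an isomorphism
$B_R(Y)\to B_{\psi(R)}(Y')$ that matches the exceptional curves. Blow-ups
at two distinct points of a surface can be performed in either order.

\begin{lem}\label{le:lift}
Suppose that $\Aut(Y)$ is $n$-transitive for every~$n$. Let $X=B_R(Y)$,
with exceptional curve~$E$. Then, for every~$n$, the automorphisms of~$X$
that preserve~$E$ act $n$-transitively on $X\setminus E$.
\end{lem}

\begin{proof}
Given two $n$-tuples of distinct points $P_j$ and $Q_j$ of
$Y\setminus\{R\}$, lift an automorphism of~$Y$ that sends
$(R,P_1,\dots,P_n)$ to $(R,Q_1,\dots,Q_n)$.
\end{proof}

\begin{theo}\label{th:blowup}
If $X$ is an $m$-fold blow-up of~$S^2$, then $\Aut(X)$ is $n$-transitive
for every~$n$.
\end{theo}

\begin{proof}
We argue by induction on~$m$. The case $m=0$ is contained in
Theorem~\ref{th:quadric}. Let $m\geq1$, and write $X=B_R(Y)$, where $Y$
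is an $(m-1)$-fold blow-up of~$S^2$. Let $E$ be the exceptional curve
over~$R$. By Lemma~\ref{le:lift}, the $n$-tuples of distinct points of
$X\setminus E$ all lie in one orbit. It remains to show that any finite
set $F\subset X$ can be moved off~$E$ by an automorphism of~$X$.

If $m=1$, then $X$ is $\P^2(\R)$ and $E$ is a line. Choose a line that
misses~$F$, and send it to~$E$ by a projective linear map.

If $m\geq2$, write $Y=B_{R'}(Z)$, where $Z$ is an $(m-2)$-fold blow-up
of~$S^2$. By induction, an automorphism of~$Y$ moves $R$ off the
exceptional curve over~$R'$. Since this automorphism lifts to the
blow-ups, we may assume that $R$ and $R'$ are distinct points of~$Z$. Then
$$
X=B_R\bigl(B_{R'}(Z)\bigr)=B_{R'}\bigl(B_R(Z)\bigr),
$$
and the exceptional curve $E'\subset X$ over~$R'$ is disjoint from~$E$.
The induction hypothesis applies to $B_R(Z)$ as well. By
Lemma~\ref{le:lift}, there is therefore an automorphism of~$X$ that
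preserves~$E'$ and sends $F\setminus E'$ into the infinite set
$X\setminus(E\cup E')$. It keeps $F\cap E'$ inside~$E'$, so it moves all
of~$F$ off~$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:list}, either Theorem~\ref{th:quadric} or
Theorem~\ref{th:blowup} applies to~$X$.
\end{proof}

\section{Classification of rational surfaces}\label{se:class}

\begin{proof}[Proof of Theorem~\ref{th:class}]
An $m$-fold blow-up of~$S^2$ has Euler characteristic $2-m$ and is
nonorientable for $m\geq1$. It is thus not homeomorphic to the torus, and
its topology determines~$m$. By Theorem~\ref{th:list}, it suffices to
show that any two $m$-fold blow-ups of~$S^2$ are isomorphic.

This is clear for $m=0$. For $m\geq1$, induction allows us to write the
two surfaces as $B_R(Y)$ and $B_{R'}(Y)$ with the same~$Y$.
Theorem~\ref{th:blowup} provides an automorphism of~$Y$ sending $R$
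to~$R'$, and its lift is the required isomorphism.
\end{proof}

\end{document}
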